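\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\uH}{\underline H}
\newcommand{\tout}{t_{\mathrm{out}}}
\newcommand{\xA}{x_{\mathrm A}}
\newcommand{\xN}{x_{\mathrm N}}
\newcommand{\ind}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title{Reliability function for streaming a general source over a DMC with feedback at every symbol arriving rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Kostina showed that a source whose symbols reach the encoder gradually can be sent over a discrete memoryless channel (DMC) with feedback with the same error exponent as a fully accessible source, provided that it satisfies an information lower bound and its symbols arrive fast enough. They left open the case of slower arrivals and the existence of a critical symbol arriving rate. We determine the joint source-channel coding (JSCC) reliability function for streaming at all coding rates and all symbol arriving rates. The source may have arbitrary memory and need not be stationary or information stable. The answer is given by the mean of an explicit functional of the source path. For an information stable source with entropy rate $H>0$ and symbol arriving rate $f$, it reduces to $E(R)=C_1(1-R\max\{H/C,1/f\})^+$, where $C$ is the capacity and $C_1$ is the largest divergence between two rows of the channel. For every source with an entropy rate and a positive spectral inf-entropy rate $\uH$, streaming causes no loss in the exponent if and only if $f\ge C/\uH$. For i.i.d.\ sources, we find the next term in the logarithm of the optimal error probability for $k$ symbols: it is $O(\log k)$ away from the critical rate and an explicit multiple of $\sqrt k$ at the critical rate. For degenerate DMCs, we find the largest rate at which zero error is achievable. All our codes are deterministic.
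\end{abstract}

\section{Introduction}
This paper asks how reliably a source can be sent over a DMC with noiseless feedback when the encoder receives the source symbols over time. The encoder may start at once, but it can only describe symbols that have arrived. If information arrives faster than the channel can carry it, one expects the channel to stay busy and nothing to be lost. If it arrives more slowly, some channel uses are wasted. For a source with memory, either can happen, depending on the realization. It can also happen that the remaining symbols become so predictable that the decoder should not wait for them. The reliability function must account for all three effects.

For equiprobable messages known before the transmission, Burnashev \cite{Burnashev} found the reliability function of variable-length feedback codes. Yamamoto and Itoh \cite{YI} attained it by alternating communication and confirmation phases, and Naghshvar et al.\ \cite{NJW} attained it in one phase by controlling the drift of the posterior log-odds. Berlin et al.\ \cite{Berlin} gave a converse that mirrors the two phases. Polyanskiy et al.\ \cite{PPV} studied non-vanishing error probabilities, and Yavas \cite{Yavas} recently settled the second-order term in that regime. Kostina et al.\ \cite{KPV} and Truong and Tan \cite{TT} treated JSCC of fully accessible sources.

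For streaming data, Sahai and Mitter \cite{SM} introduced anytime reliability, and Sahai \cite{Sahai} used queueing arguments to analyze fixed-delay exponents with feedback. Palaiyanur and Sahai \cite{PS} applied random tree codes to streaming JSCC without feedback. Lalitha et al.\ \cite{Lalitha} and Antonini et al.\ \cite{Antonini} designed causal posterior matching schemes for the binary symmetric channel (BSC), and Guo and Kostina \cite{GK21} designed one for randomly arriving bits.

The closest work is by Guo and Kostina \cite{GK}, whose model we use. For a DMC with positive transition probabilities and a finite-alphabet source with entropy rate $H>0$, they proved \cite[Theorem 1]{GK} that the JSCC reliability function for streaming is
\begin{equation}\label{eq:GK}
E(R)=C_1\Big(1-\frac HC R\Big),\qquad 0<R<\frac CH,
\end{equation}
if either the symbol arriving rate $f$ is infinite, or for some $H_0>0$,
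\begin{equation}\label{eq:GKcond}
\P\Big[\frac1n\log\frac1{P_{S^n}(S^n)}\ge H_0\Big]\to1
\quad\text{and}\quad
f>\frac1{H_0}\Big(H(P_Y^*)-\log\frac1{p_{\max}}\Big).
\end{equation}
Here $P_Y^*$ is the capacity-achieving output distribution and $p_{\max}$ is the largest transition probability. They observed that $f\ge C/H$ is necessary if the conditional probabilities of the source symbols are bounded away from $1$, and they asked whether there is a critical value of $f$ at which \eqref{eq:GK} starts to hold. They also asked for the reliability function when $f$ is small, when $f$ does not exist, and when the source alphabet is infinite.

In this paper, we answer these questions with one formula (Theorem~\ref{thm:main}). It assumes only that the arrival time of the $k$-th symbol and the second moment of the information in the first $k$ symbols grow subexponentially. The formula has a closed form whenever the normalized information converges to a positive, possibly random, limit (Theorem~\ref{thm:closed}). It shows that the critical symbol arriving rate exists for every source that satisfies the first condition in \eqref{eq:GKcond}, and that this rate equals $C/\uH$ (Theorem~\ref{thm:critical}). It also shows that, in general, $E(R)$ is not determined by $H$ and $f$, is not a straight line, and can be positive at rates $R>f$.

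For i.i.d.\ sources, we go beyond the exponent (Theorem~\ref{thm:second}). At the critical rate the exponent is still \eqref{eq:GK}, but streaming costs a term of order $\sqrt k$, whose constant we determine. This shows that the $\sqrt k$ remainder in Theorem~\ref{thm:main} cannot be reduced. For degenerate DMCs, we extend the zero-error result \cite[Theorem 3]{GK} to all symbol arriving rates and remove its common randomness (Theorem~\ref{thm:zero}).

Our code combines a random tree code as in \cite{PS}, the two-phase structure of \cite{Burnashev,YI}, and posterior stopping as in \cite{Burnashev,NJW}. Its new feature is that the confirmation phase may start, and even finish, while symbols are still arriving. Our converse splits the decoding time into phases as in \cite{Burnashev,Berlin}. It does so after revealing to the decoder the symbols that have arrived by a time chosen separately for each source realization.

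Section~\ref{sec:problem} states the problem and Section~\ref{sec:code} describes the code. Section~\ref{sec:main} gives the reliability function, Section~\ref{sec:second} treats the critical rate, and Section~\ref{sec:zero} treats degenerate DMCs. Complete proofs are in the appendices.

\textit{Notation:} Logarithms are natural. We write $[q]=\{1,\dots,q\}$, $[\infty]=\{1,2,\dots\}$, $x^n=(x_1,\dots,x_n)$, $x^+=\max\{x,0\}$, and $a\wedge b=\min\{a,b\}$. The indicator of an event is $\ind\{\cdot\}$. A random variable is $o_P(k)$ if its ratio to $k$ tends to $0$ in probability.

\section{Problem statement}\label{sec:problem}
\begin{definition}[Discrete streaming source (DSS) \cite{GK}]
A DSS is a random sequence $S_1,S_2,\dots$ on $[q]$ together with deterministic integer times $1=t_1\le t_2\le\cdots$. The encoder learns $S_n$ at time $t_n$. Both terminals know the distribution of the sequence and the times.
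\end{definition}
We allow $q=\infty$. The information in the first $n$ symbols is
\begin{equation}
\imath_n\triangleq\log\frac1{P_{S^n}(S^n)},\qquad \imath_0\triangleq0 .
\end{equation}
Throughout, we assume that the source is not deterministic, that $k$ is large enough for $S^k$ not to be deterministic, and that $\log(1+\E[\imath_k^2])=o(k)$. The last assumption is automatic for $q<\infty$: since $\P[\imath_k>k\log q+x]\le e^{-x}$, we have $\E[\imath_k^2]=O(k^2)$. When the limits exist, the entropy rate and the symbol arriving rate are
\begin{equation}
H\triangleq\lim_{n\to\infty}\frac{\E[\imath_n]}{n}<\infty,\qquad f\triangleq\lim_{n\to\infty}\frac n{t_n}\in[0,\infty].
\end{equation}
The spectral inf-entropy rate \cite{Han} is
\begin{equation}
\uH\triangleq\sup\{a\colon \P[\imath_n<an]\to0\}.
\end{equation}
It satisfies $\uH\le H$. Equality holds if the source is information stable, that is, if $\imath_n/n\to H$ in probability.

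For a fixed source length $k$, let $N_k(t)$ be the number of $n\le k$ with $t_n\le t$. For $s\in[q]^k$, let $s_{[t]}\triangleq s^{N_k(t)}$ be the prefix that has arrived by time $t$. We write $S_{[t]}$ for this prefix of $S^k$, and $A_t\triangleq\imath_{N_k(t)}$ for its information. We discard sequences of probability zero.

The channel is a DMC $W=P_{Y|X}$ with finite alphabets $\mathcal X,\mathcal Y$, rows $W_x$, and capacity $C>0$. Unreachable outputs are removed. The DMC is \emph{non-degenerate} if all its transition probabilities are positive, and \emph{degenerate} otherwise. Let
\begin{equation}\label{eq:C1}
C_1\triangleq\max_{x,x'}D(W_x\|W_{x'}).
\end{equation}
Then $C_1\ge C$, and $C_1$ is finite exactly when the DMC is non-degenerate. We fix a capacity-achieving input distribution $P_X^*$. Its output distribution $P_Y^*$ is positive, and $D(W_x\|P_Y^*)\le C$ for all $x$, with equality if $P_X^*(x)>0$ \cite[Sec.~4.5]{Gallager}.

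\begin{definition}[A $(k,R,\epsilon)$ code with instantaneous encoding \cite{GK}]
The code consists of possibly randomized encoding functions $X_t=\mathsf f_t(S_{[t]},Y^{t-1})$, a stopping time $\eta_k$ of the channel outputs, and an estimate $\hat S^k$ computed from $Y^{\eta_k}$, such that
\begin{equation}
\E[\eta_k]\le k/R,\qquad \P[\hat S^k\ne S^k]\le\epsilon .
\end{equation}
\end{definition}
The encoder in \cite{GK} also sees the symbols after the $k$-th as they arrive. This makes no difference, since a randomized encoder can simulate them once it knows $S^k$. We allow $\eta_k=0$; forbidding it costs at most one channel use.

Let $\epsilon^*(k,R)$ be the infimum of the $\epsilon$ for which a $(k,R,\epsilon)$ code exists. The \emph{JSCC reliability function for streaming} is
\begin{equation}\label{eq:ER}
E(R)\triangleq\lim_{k\to\infty}\frac Rk\log\frac1{\epsilon^*(k,R)}.
\end{equation}
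For a general DSS the limit need not exist, and we denote the lower and the upper limits by $\underline E(R)$ and $\overline E(R)$.

\section{Instantaneous confirmation code}\label{sec:code}
Fix a non-degenerate DMC, inputs $(\xA,\xN)$ that attain the maximum in \eqref{eq:C1}, and a target error probability $\epsilon=e^{-L}$. The code has an integer parameter $m$. We call $(L,m)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
m\ge\max\{3,\ t_k+1,\ L/C_1,\ \E[\imath_k^2]\}\qquad\text{and}\qquad L\ge2\log m .
\end{equation}
The code uses a time-out $\tout=\kappa m$, where the positive integer $\kappa$ depends only on the channel and is chosen in Appendix~\ref{app:ach}. Its codebook assigns a channel input $c_t(s_{[t]})$ to every time $t\ge1$ and every possible prefix $s_{[t]}$.

\emph{Algorithm:} At each time $t\ge0$, both terminals compute the posterior odds against every complete sequence $s\in[q]^k$,
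\begin{equation}
O_t(s)\triangleq\frac{\P[S^k\ne s\mid Y^t]}{\P[S^k=s\mid Y^t]} .
\end{equation}

(i) \emph{Communication phase.} The encoder sends $X_t=c_t(S_{[t]})$. The phase ends at the first time $\tau\ge0$ at which some sequence $\hat s$ has $O_\tau(\hat s)\le1/m$.

(ii) \emph{Confirmation phase.} At times $\tau<t\le\tout$, the encoder sends $\xA$ if $S_{[t]}=\hat s_{[t]}$, and $\xN$ otherwise.

(iii) \emph{Fallback.} At times $t>\tout$, the encoder sends $c_t(S^k)$.

(iv) \emph{Stopping.} In any phase, the decoder stops as soon as some sequence $s$ has $O_t(s)\le\epsilon$, and it outputs $s$.

We make two remarks on the algorithm. First, $\hat s$ may include a prediction of symbols that have not arrived. The encoder confirms this prediction for as long as the arriving symbols agree with it. Second, rule (iv) keeps the error probability below $\epsilon$ for every codebook. We may therefore draw the entries of the codebook independently from $P_X^*$, bound the average of $\E[\eta_k]$, and select a codebook that meets the bound. The resulting code is deterministic.

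\section{JSCC reliability function}\label{sec:main}
The reliability function depends on the source through the log-odds against the true sequence given the symbols that have arrived,
\begin{equation}\label{eq:U}
U_t\triangleq\log\frac{1-P_{S^k|S_{[t]}}(S^k|S_{[t]})}{P_{S^k|S_{[t]}}(S^k|S_{[t]})}=\log\big(e^{\imath_k-A_t}-1\big),\qquad t=0,1,\dots
\end{equation}
This sequence is a function of $S^k$. It is non-increasing, $U_0$ is finite, and $U_t=-\infty$ for $t\ge t_k$. Let
\begin{equation}
\phi(u)\triangleq\max\Big\{\frac uC,\frac u{C_1}\Big\}=\begin{cases}u/C,&u\ge0,\\ u/C_1,&u<0.\end{cases}
\end{equation}
For $L\ge0$, define
\begin{equation}\label{eq:T}
T_k(L)\triangleq\frac L{C_1}+\max\big\{t+\phi(U_t)\colon t=0\text{ or }U_t>-L\big\},\qquad \Lambda_k(L)\triangleq\E[T_k(L)].
\end{equation}
To interpret \eqref{eq:T}, suppose that at time $t$ the decoder knows everything that the encoder knows. Its log-odds are then $U_t$, and if $U_t>-L$ it cannot stop yet. The channel lowers positive log-odds at speed $C$ and negative log-odds at speed $C_1$, so the level $-L$ is reached at time $t+\phi(U_t)+L/C_1$. The maximum over $t$ is analogous to Lindley's formula for a queue \cite{Lindley}.

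\begin{theorem}\label{thm:main}
Fix a non-degenerate DMC and a DSS with $\log t_k=o(k)$. Let $m_k\triangleq k+t_k+\E[\imath_k^2]$, and for $R>0$ let
\begin{equation}
L_k(R)\triangleq\sup\{L\ge0\colon \Lambda_k(L)\le k/R\},\qquad\sup\emptyset\triangleq0 .
\end{equation}
Then, for every $R>0$,
\begin{equation}\label{eq:main}
\log\frac1{\epsilon^*(k,R)}=L_k(R)+O\big(\sqrt k+\log m_k\big).
\end{equation}
In particular,
\begin{equation}
\underline E(R)=\liminf_{k\to\infty}\frac RkL_k(R),\qquad \overline E(R)=\limsup_{k\to\infty}\frac RkL_k(R).
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
The converse is proved in Appendix~\ref{app:conv}. For each source realization, we reveal to the decoder the prefix that has arrived by the time that attains the maximum in \eqref{eq:T}. Since there are at most $t_k$ candidates for this time, letting it depend on the realization costs only a logarithmic term. The converse holds even with common randomness.

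Achievability is proved in Appendix~\ref{app:ach}, using the code of Section~\ref{sec:code}. We group the wrong sequences by the last time $r$ at which their prefix agrees with the true one. Relative to the true sequence, the $r$-th group has prior weight at most $e^{U_r}$. From time $r$ on, its weight decays at rate $C$ in the communication phase and at rate $C_1$ in the confirmation phase. All groups become negligible at about time $T_k(L)$.
\end{proof}

If $q<\infty$ and $f>0$, the growth conditions hold automatically and the remainder in \eqref{eq:main} is $O(\sqrt k)$. The only other case in the setting of \cite{GK} is $q<\infty$, $H>0$, $f=0$, and there $E(R)=0$. Indeed, Markov's inequality gives $\P[\eta_k<t_{\lceil k/2\rceil}]\to1$, and since $H(S^k|S^{\lceil k/2\rceil})=kH/2+o(k)$, Fano's inequality keeps the error probability away from zero.

The next theorem evaluates the formula for a broad class of sources.

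\begin{theorem}\label{thm:closed}
Fix a non-degenerate DMC and a DSS with entropy rate $H$ and symbol arriving rate $f\in[0,\infty]$. Suppose that $\imath_n/n$ converges in probability to a random variable $h\in(0,\infty)$. Then, for every $R>0$,
\begin{equation}\label{eq:closed}
E(R)=C_1\Big(1-\frac R{R^*}\Big)^+,\qquad\frac1{R^*}\triangleq\frac HC+\E\Big[\Big(\frac1f-\frac hC\Big)^+\Big].
\end{equation}
In particular, for an information stable source with $H>0$,
\begin{equation}\label{eq:stable}
E(R)=C_1\Big(1-R\max\Big\{\frac HC,\frac1f\Big\}\Big)^+ .
\end{equation}
\end{theorem}
\begin{proof}
Appendix~\ref{app:eval}.
\end{proof}
For a stationary finite-alphabet source, $\imath_n/n$ converges to the entropy rate $h$ of the ergodic component, and $H=\E[h]$ \cite[Ch.~3]{Gray}. If $h>0$ almost surely, Theorem~\ref{thm:closed} gives $1/R^*=\E[\max\{h/C,1/f\}]$. The exponent is then below \eqref{eq:stable} whenever $h$ falls on each side of $C/f$ with positive probability and \eqref{eq:stable} is positive. Thus $H$ and $f$ do not determine $E(R)$.

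The critical rate can be found without assuming that $\imath_n/n$ converges.

\begin{theorem}\label{thm:critical}
Fix a non-degenerate DMC and a DSS with entropy rate $H$, symbol arriving rate $f\in[0,\infty]$, and $\uH>0$. Let
\begin{equation}
f_{\mathrm{cr}}\triangleq C/\uH .
\end{equation}
If $f\ge f_{\mathrm{cr}}$, then \eqref{eq:GK} holds. If $f<f_{\mathrm{cr}}$, then $\underline E(R)<C_1(1-\frac HCR)$ for every $0<R<\frac CH$.
\end{theorem}
\begin{proof}
Appendix~\ref{app:eval}.
\end{proof}
The conditions \eqref{eq:GKcond} imply $\uH\ge H_0$ and $f>f_{\mathrm{cr}}$, because $C\le H(P_Y^*)-\log\frac1{p_{\max}}$. For equiprobable bits over a BSC$(0.05)$, they require $f>0.926$, whereas $f_{\mathrm{cr}}\approx0.714$. Over a BSC$(\frac12-\delta)$, the ratio of the two thresholds grows like $1/\delta$ as $\delta\to0$.

\begin{remark}\label{rem:example}
Theorems~\ref{thm:closed} and \ref{thm:critical} fail without their positivity assumptions, so the general form \eqref{eq:T} is needed. Let $q=2$. Suppose that the source is the constant sequence $1,1,\dots$ with probability $\frac12$, and is i.i.d.\ equiprobable otherwise. For $0<f<C/\log2$, Theorem~\ref{thm:main} gives (Appendix~\ref{app:eval})
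\begin{equation}\label{eq:example}
E(R)=\max\Big\{C_1\Big(1-\frac Rf\Big)+\frac{R\log2}2,\ \ \frac{2-R/f}{1/C_1+1/(f\log2)},\ \ 0\Big\}.
\end{equation}
This function has two linear pieces on $(0,2f)$ and is positive on that whole interval. On the second piece, the decoder outputs the constant sequence without waiting for all of it to be observed. If instead $S_1$ determines which of the two behaviors follows, then \eqref{eq:GK} holds for all $f\ge C/\log2$, although $\uH=0$.
\end{remark}

\section{Streaming at the critical symbol arriving rate}\label{sec:second}
At $f=f_{\mathrm{cr}}$, an i.i.d.\ source supplies information exactly as fast, on average, as the channel removes it. The encoder then runs out of information from time to time, and the channel uses lost in this way are not recovered. To quantify the loss, let
\begin{equation}
v(x)\triangleq\mathrm{Var}_{Y\sim W_x}\Big[\log\frac{W(Y|x)}{P_Y^*(Y)}\Big],\qquad
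V\triangleq\min_{P\colon I(P,W)=C}\sum_xP(x)v(x),\qquad V_S\triangleq\mathrm{Var}[\imath_1].
\end{equation}
Thus $V$ is the minimal channel dispersion and $V_S$ is the source varentropy.

\begin{theorem}\label{thm:second}
Fix a non-degenerate DMC and an i.i.d.\ DSS with $q<\infty$, $H>0$, and $t_n=n/f+O(1)$, where $0<f<\infty$. For $0<R<\min\{C/H,f\}$ and $E(R)$ in \eqref{eq:stable},
\begin{equation}\label{eq:second}
\log\frac1{\epsilon^*(k,R)}=\frac kRE(R)-
\begin{cases}
O(\log k),&f\ne C/H,\\[1mm]
\dfrac{C_1}C\sqrt{\dfrac{2k}\pi\Big(V_S+\dfrac Vf\Big)}+o(\sqrt k),&f=C/H .
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
Let $Q$ be the largest amount by which the accumulated channel information density exceeds $A_t$ during $[0,t_k]$. We show that the optimal expected decoding time is $(kH+\E[Q])/C+L/C_1$ up to $O(\log k)$. At the critical rate, $Q$ is the maximum of a martingale, up to a constant. The encoder cannot push the variance of this martingale below $k(V_S+V/f)-o(k)$, because the empirical input distribution of a good code must nearly achieve capacity. The full proof is in Appendix~\ref{app:second}.
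\end{proof}

Every non-degenerate DMC with $C>0$ has $V>0$, since $v(x)=0$ forces $W_x=P_Y^*$. For an equiprobable source at the critical rate, \eqref{eq:T} gives $L_k(R)=\frac kRE(R)+O(1)$. Hence the order $\sqrt k$ in \eqref{eq:main} is attained on every such channel.

Point-to-point variable-length feedback codes for fully accessible messages have no square-root penalty \cite{PPV}. Trillingsgaard et al.\ \cite{Trill} showed that one appears for stop-feedback codes when the encoder must wait for the slower of two decoders. In \eqref{eq:second} it likewise comes from a maximum, here taken over the arrival times.

\section{Zero-error streaming over a degenerate DMC}\label{sec:zero}
For a degenerate DMC, we read every term divided by $C_1$ as zero. Thus $\phi(u)=u^+/C$, and we may allow $L=\infty$ in \eqref{eq:adm} and \eqref{eq:T}.

\begin{theorem}\label{thm:zero}
Fix a degenerate DMC and a DSS. The infimum of $\E[\eta_k]$ over zero-error codes with instantaneous encoding is
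\begin{equation}\label{eq:zero}
\Lambda_k(\infty)+O\Big(\sqrt{\Lambda_k(\infty)}+\log m_k\Big),
\end{equation}
and deterministic codes achieve \eqref{eq:zero}. If the DSS is as in Theorem~\ref{thm:closed} with $f>0$, then deterministic $(k,R,0)$ codes exist for every $R<R^*$ and all large $k$, while $E(R)=0$ for $R>R^*$. The same holds with $R^*=C/H$ if the DSS is as in Theorem~\ref{thm:critical} with $f\ge f_{\mathrm{cr}}$.
\end{theorem}
\begin{proof}[Proof sketch]
As in \cite{Burnashev,GK}, we choose $\xA$ and $\xN$ so that some output can result from $\xA$ but not from $\xN$. One occurrence of this output confirms, without error, all the symbols that have arrived. The details are in Appendix~\ref{app:zero}.
\end{proof}

\section{Conclusion}
We have characterized the JSCC reliability function for streaming a general source over a DMC with feedback at every symbol arriving rate. For sources with $\uH>0$, streaming is free in the exponent exactly when $f\ge C/\uH$. For i.i.d.\ sources, the transition is marked by a square-root penalty at the critical rate.

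Our code tracks all source sequences, and we make no claim about its complexity. It remains open whether the low-complexity codes of \cite{GK} attain \eqref{eq:stable} for all $f$. Lossy reproduction and noisy feedback are also not treated here.

\appendices
\section{Converse proof of Theorem~\ref{thm:main}}\label{app:conv}
In the appendices, we write $S=S^k$ and $\eta=\eta_k$. The letters $K$ and $c$ denote positive constants that depend only on the channel and may change from line to line. We use Ville's inequality: a nonnegative supermartingale started at $1$ ever exceeds $a$ with probability at most $1/a$.

\begin{lemma}\label{lem:conv}
If $(L,m)$ is admissible, every code with error probability at most $\epsilon=e^{-L}$ satisfies
\begin{equation}
\E[\eta]\ge\Lambda_k(L-2\log m)-K\log m .
\end{equation}
\end{lemma}

\subsection{Posteriors given a prefix}
Fix such a code with $\E[\eta]<\infty$, and let its encoder run forever. Let $\omega$ be the randomness of the code, which we reveal to the decoder, and let $\mathcal G_t=\sigma(\omega,S,Y^t)$. Put
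\begin{equation}\label{eq:I}
I_t\triangleq\sum_{u=1}^t\Big(\log\frac{W(Y_u|X_u)}{P_Y^*(Y_u)}+C-D(W_{X_u}\|P_Y^*)\Big).
\end{equation}
With respect to $\mathcal G_t$, the process $I_t-Ct$ is a martingale with bounded increments, and $e^{-I_t}$ is a supermartingale.

For $0\le r\le t_k$, let $\rho_t^r$ be the posterior probability given $(\omega,S_{[r]},Y^t)$, evaluated at the true sequence. Let $\lambda_t^r\triangleq\log\frac{1-\rho^r_t}{\rho^r_t}$. The case $r=0$ is the decoder's posterior. Up to time $r$, the outputs depend on $S$ only through $S_{[r]}$. Moreover, conditioning on the true prefix can only increase the posterior of the true sequence. Hence
\begin{equation}\label{eq:F1}
\lambda_t^r=U_r\quad(t\le r),\qquad\qquad\lambda_t^r\le\lambda_t^0\quad(t\ge0).
\end{equation}
For $t\ge r$, Bayes' rule and $D(W_x\|P_Y^*)\le C$ give
\begin{equation}\label{eq:F2}
\rho_t^r\le e^{-(\imath_k-A_r)}\,e^{I_t-I_r}Z_t^r,\qquad Z_t^r\triangleq\prod_{u=r+1}^t\frac{P_Y^*(Y_u)}{P(Y_u|\omega,S_{[r]},Y^{u-1})} .
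\end{equation}
The process $(Z_t^r)_{t\ge r}$ is a nonnegative supermartingale started at $1$ in the filtration $\sigma(\omega,S_{[r]},Y^t)$.

Let $\mathcal E$ be the event that $1-\rho^0_\eta\le m\epsilon$ and that $Z_t^r\le m^2$ for all $r\le t_k$ and $t\ge r$. If the first condition fails, then either the decoder errs, or its conditional error probability given $(\omega,Y^\eta)$ exceeds $m\epsilon$. By Markov's and Ville's inequalities,
\begin{equation}\label{eq:PE}
\P[\mathcal E^c]\le\epsilon+\frac1m+\frac{t_k+1}{m^2}\le\frac3m .
\end{equation}
Put $L_-\triangleq L-2\log m\ge0$. Since $m\epsilon\le1/m$, \eqref{eq:F1} and \eqref{eq:F2} show that on $\mathcal E$, simultaneously for all $r\le t_k$,
\begin{align}
&\lambda^r_\eta\le-L_-,\label{eq:G1}\\
&t\ge r\text{ and }\lambda_t^r\le0\quad\Longrightarrow\quad I_t-I_r\ge\imath_k-A_r-3\log m .\label{eq:G2}
\end{align}

Now let $r$ be any function of $S$ with $U_r>-\infty$, and write $\lambda_t=\lambda^r_t$. Then
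\[
\lambda_t-\lambda_{t-1}=\log\frac{\overline W_t(Y_t)}{W(Y_t|X_t)},
\]
where $\overline W_t$ is a $\mathcal G_{t-1}$-measurable mixture of rows of $W$. Namely, it is the posterior average of the rows used by the wrong sequences with prefix $S_{[r]}$. The increments are therefore bounded in absolute value by $B\triangleq\max_{x,x',y}\log\frac{W(y|x)}{W(y|x')}$. Their conditional means are at least $-C_1$ by convexity of divergence, and $e^{\lambda_t-\lambda_0}$ is a martingale.

Let $a\le b$ be $\mathcal G_t$-stopping times with finite means. Optional stopping and the inequality $x^+\le x+e^{-x}$ give
\begin{equation}\label{eq:OS}
\E[(I_b-I_a)^+]\le C\,\E[b-a]+1,\qquad\E[(\lambda_a-\lambda_b)^+]\le C_1\E[b-a]+1 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:conv}}
Let $T=T_k(L_-)$, and let $r$ be the smallest time that attains the maximum in its definition. Put
\[
\sigma\triangleq\inf\{t\ge r\colon\lambda_t\le0\},\qquad a\triangleq r\wedge\eta,\qquad b\triangleq\sigma\wedge\eta .
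\]
These are $\mathcal G_t$-stopping times because $r$ is $\mathcal G_0$-measurable. We claim that on $\mathcal E$,
\begin{equation}\label{eq:path}
a+\frac{(I_b-I_a)^+}C+\frac{(\lambda_b-\lambda_\eta)^+}{C_1}\ge T^+-K\log m .
\end{equation}
If $U_r\le-L_-$, then $r=0$ and $T\le0$, so there is nothing to prove. Otherwise $T\ge0$, and \eqref{eq:F1} and \eqref{eq:G1} give $\eta>r$ and $\sigma\le\eta$. Thus $a=r$ and $b=\sigma$. There are two cases.
\begin{itemize}
\item If $U_r\le0$, then $\sigma=r$ and $\lambda_b-\lambda_\eta\ge U_r+L_-$.
\item If $U_r>0$, then $I_b-I_a\ge U_r-3\log m$ by \eqref{eq:G2} and \eqref{eq:U}. Also $\lambda_{\sigma-1}>0$, so $\lambda_b-\lambda_\eta\ge L_--B$.
\end{itemize}
In both cases \eqref{eq:path} follows.

The left side of \eqref{eq:path} is always nonnegative. By \eqref{eq:OS}, its mean is at most $\E[\eta]+1/C+1/C_1$. Hence $\E[\eta]\ge\E[T^+\ind\{\mathcal E\}]-K\log m$. Finally, \eqref{eq:T} gives
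\begin{equation}\label{eq:Tub}
T_k(L)\le t_k+\imath_k/C+L/C_1\qquad\text{for all }L\ge0 .
\end{equation}
Together with \eqref{eq:adm}, \eqref{eq:PE}, and the Cauchy--Schwarz inequality, this yields $\E[T^+\ind\{\mathcal E^c\}]\le6+\sqrt3/C$, which proves the lemma.\hfill$\square$

\subsection{The upper bound in \eqref{eq:main}}
Since the source is not deterministic, $\max_sP_{S^k}(s)$ is bounded away from $1$ for large $k$. Thus $U_0\ge\imath_k-O(1)$. Taking $t=0$ in \eqref{eq:T} gives, uniformly in $L$ and in the realization,
\begin{equation}\label{eq:Tlb}
T_k(L)\ge L/C_1+\imath_k/C-O(1).
\end{equation}
In particular, $L_k(R)\le C_1k/R+O(1)$. The range of the maximum in \eqref{eq:T} grows with $L$, so
\begin{equation}\label{eq:slope}
\Lambda_k(L+\delta)\ge\Lambda_k(L)+\delta/C_1,\qquad\delta\ge0 .
\end{equation}
Set
\begin{equation}\label{eq:param}
m=\lceil(3+2/R)m_k\rceil,\qquad\delta_k=K'(\sqrt k+\log m),
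\end{equation}
where $K'$ is a large constant that depends on the channel and on $R$. Note that $\delta_k=o(k)$. With $L=L_k(R)+\delta_k$, the pair $(L,m)$ is admissible for large $k$. Since $\Lambda_k(L_k(R)+1)>k/R$, Lemma~\ref{lem:conv} and \eqref{eq:slope} show that error probability $e^{-L}$ requires $\E[\eta]>k/R$. Therefore $\log\frac1{\epsilon^*(k,R)}\le L_k(R)+\delta_k$.

\section{Achievability proof of Theorem~\ref{thm:main}}\label{app:ach}
\begin{lemma}\label{lem:ach}
Let $(L,m)$ be admissible, and put $L_+\triangleq L+4\log m$ and $\Lambda\triangleq\Lambda_k(L_+)^+$. There is a deterministic code with error probability at most $\epsilon=e^{-L}$ and
\begin{equation}
\E[\eta]\le\Lambda+K\sqrt\Lambda+K\log m .
\end{equation}
\end{lemma}
We analyze the code of Section~\ref{sec:code} with a random codebook, letting its encoder run forever. If some sequence has $O_0(s)\le\epsilon$, the code stops at time $0$ and the lemma holds. We may therefore assume that $U_0>-L$ for every realization. Then $T\triangleq T_k(L_+)$ is nonnegative and has mean $\Lambda$.

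We use the following consequence of Hoeffding's lemma and Ville's inequality. If $M_t$ is a martingale with $M_0=0$ and increments bounded in absolute value by $B'$, then
\begin{equation}\label{eq:exp}
\P\Big[\sup_{t\ge0}(M_t-\gamma t)>x\Big]\le e^{-2\gamma x/B'^2},\qquad\gamma,x>0 .
\end{equation}

\subsection{The odds against the true sequence}
Consider an auxiliary run in which the communication phase never ends. Its input-output pairs are i.i.d.\ with law $P_X^*\times W$ and are independent of $S$. Let $\tilde I_t$ be the sum \eqref{eq:I} for this run; the terms $C-D(W_{X_u}\|P_Y^*)$ vanish in it. Let $\tilde O_t$ be the odds against $S$ in this run, and define $\tau$ and $\hat s$ from this run. The actual transmission agrees with it up to time $\tau\wedge\tout$.

Let $Y_1',Y_2',\dots$ be i.i.d.\ with law $W_{\xA}$ and independent of everything above. Whenever $\xA$ is sent at time $t$ in the confirmation phase, we take the output to be $Y'_t$. Put
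\[
J_t\triangleq\sum_{u=1}^t\log\frac{W(Y_u'|\xA)}{W(Y_u'|\xN)} .
\]
Both $J_t-C_1t$ and $e^{-J_t}$ are martingales.

We say that $s\ne S$ \emph{splits at} $r$ if $s_{[r]}=S_{[r]}$ and $s_{[r+1]}\ne S_{[r+1]}$. Every wrong sequence splits at exactly one $r\in\{0,\dots,t_k-1\}$. The total prior probability of the sequences that split at $r$, divided by that of $S$, is
\[
w_r\triangleq e^{U_r}-e^{U_{r+1}}\le e^{U_r}.
\]
Such a sequence shares the true code symbols up to time $r$. Its later code symbols are i.i.d.\ with law $P_X^*$, independently of the true codeword and the outputs. The conditional mean of $\tilde O_t$ given $S$ and the inputs and outputs of the auxiliary run is therefore
\begin{equation}\label{eq:Obar}
\overline O_t\triangleq\sum_{r=0}^{t_k-1}w_r\,e^{-(\tilde I_t-\tilde I_{r\wedge t})}.
\end{equation}
If $\hat s=S$, a sequence that splits at $r$ would send $\xN$ at all confirmation times after $\max\{r,\tau\}$. The sequences that split before $\tau$ contribute at most $1/m$ to $O_\tau(S)$. Hence, if $\hat s=S$ and $\tau\le t\le\tout$,
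\begin{equation}\label{eq:Oconf}
O_t(S)\le\ind\{\tau>0\}\,e^{-(J_t-J_\tau)}+\sum_{r=\tau}^{t_k-1}w_r\,e^{-(J_t-J_{r\wedge t})}.
\end{equation}

Let $\mathcal E'$ be the event that all of the following hold:
\begin{itemize}
\item $\tilde O_t\le m^2\overline O_t$ for all $t\le\tout$;
\item $\tilde I_t-\tilde I_r\ge-2\log m$ and $J_t-J_r\ge-2\log m$ for all $r<t_k$ and $t\ge r$;
\item $\hat s=S$ if $\tau<\infty$.
\end{itemize}
Markov's inequality, Ville's inequality, and the definition of $\tau$, applied in this order, give
\begin{equation}\label{eq:PE'}
\P[\mathcal E'^c]\le(\kappa+3)/m .
\end{equation}
The sum \eqref{eq:Obar} has fewer than $m$ terms. So on $\mathcal E'$, for $t\le\tout$,
\begin{equation}\label{eq:tau}
\text{every term of }\overline O_t\text{ is at most }m^{-4}\quad\Longrightarrow\quad\tau\le t .
\end{equation}

\subsection{A pathwise bound on the stopping time}
Let $\Gamma_t\triangleq\max_{u\le t}\max\{|\tilde I_u-Cu|,|J_u-C_1u|\}$ and $K_0\triangleq1+10/C$. We claim that on $\mathcal E'$, for every integer $t\le\tout$,
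\begin{equation}\label{eq:claim}
t\ge T+K_0(\log m+\Gamma_t)\quad\Longrightarrow\quad\eta\le t .
\end{equation}
Fix such a $t$. Define $\mathcal R_1\triangleq\{r\colon U_r>-6\log m\}$ and $\mathcal R\triangleq\{r\colon U_r>-L_+\}$. By \eqref{eq:adm}, $\mathcal R_1\subseteq\mathcal R$.

We first bound $\tau$. If $\mathcal R_1$ is empty, then $O_0(S)\le m^{-6}$ and $\tau=0$. Otherwise, put
\[
t'\triangleq\Big\lceil\max_{r\in\mathcal R_1}\Big\{r+\frac{U_r^++4\log m+2\Gamma_t}C\Big\}\Big\rceil .
\]
For $r\in\mathcal R_1$, we have $U_r^+/C\le\phi(U_r)+(6\log m)/C_1$. Using \eqref{eq:T}, $C_1\ge C$, and the choice of $K_0$, we obtain
\begin{equation}\label{eq:t'}
t'+(L_++2\Gamma_t)/C_1\le t .
\end{equation}
In particular $t'\le t$, so for $r\in\mathcal R_1$,
\[
\tilde I_{t'}-\tilde I_r\ge C(t'-r)-2\Gamma_t\ge U_r+4\log m .
\]
For $r\notin\mathcal R_1$, we have $w_r\le m^{-6}$, and the exponential factor in \eqref{eq:Obar} is at most $m^2$. Thus \eqref{eq:tau} gives $\tau\le t'$.

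We now bound the terms of \eqref{eq:Oconf}. The first term, if present, is at most $e^{-L_+}$ by \eqref{eq:t'}. For $r\in\mathcal R$, the inequality $\phi(u)\ge u/C_1$ gives
\[
t\ge r+(U_r+L_++2\Gamma_t)/C_1>r,
\]
so the $r$-th term is at most $e^{-L_+}$. For $r\notin\mathcal R$, the $r$-th term is at most $m^2e^{-L_+}$. There are at most $m$ terms in all, so $O_t(S)\le m^3e^{-L_+}\le\epsilon$. This proves \eqref{eq:claim}.

\subsection{Proof of Lemma~\ref{lem:ach}}
Let $\gamma\triangleq1/(2K_0\sqrt{1+\Lambda})$ and $F\triangleq\sup_{t\ge0}(\Gamma_t-\gamma t)$. By \eqref{eq:exp}, $\P[F>x]\le4e^{-c\gamma x}$, so $\E[F]\le K\sqrt{1+\Lambda}$. Put
\begin{equation}\label{eq:tstar}
t^*\triangleq\big\lceil(1+2K_0\gamma)\big(T+K_0(\log m+F)\big)\big\rceil .
\end{equation}
Since $(1+2x)(1-x)\ge1$ for $0\le x\le\frac12$, the time $t^*$ satisfies the inequality on the left of \eqref{eq:claim}. Hence $\eta\wedge\tout\le t^*$ on $\mathcal E'$, and by \eqref{eq:PE'},
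\begin{equation}\label{eq:before}
\E[\eta\wedge\tout]\le\E[t^*]+\kappa(\kappa+3),\qquad\E[t^*]\le\Lambda+K\sqrt\Lambda+K\log m .
\end{equation}

By \eqref{eq:Tub} and \eqref{eq:adm}, we can choose $\kappa$, depending only on the channel, so that $t^*\le(\kappa-1)m$ whenever $\imath_k\le m$ and $F\le m$. We have $\P[\imath_k>m]\le\E[\imath_k^2]/m^2\le1/m$. Also $\Lambda\le Km$, so $\P[F>m]\le4e^{-c\sqrt m}$. Therefore
\begin{equation}\label{eq:timeout}
\P[\eta>\tout]\le K/m .
\end{equation}

It remains to bound the time spent in the fallback. Condition on $S$ and on the codebook and the outputs up to $\tout$, and write $O=O_{\tout}(S)$. Since $\tout\ge t_k$, distinct sequences use independent code symbols from then on. Averaging over the wrong codewords as in \eqref{eq:Obar} and using Jensen's inequality, we find that the conditional mean of $O_{\tout+u}(S)^{1/2}$ is at most $O^{1/2}\beta^u$, where
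\[
\beta\triangleq\sum_{x,y}P_X^*(x)\sqrt{W(y|x)P_Y^*(y)}<1
\]
because $C>0$. The conditional probability that $\eta>\tout+u$ is thus at most $\min\{1,(O/\epsilon)^{1/2}\beta^u\}$. The sum of these bounds over $u\ge0$ is at most $K(1+L+(\log O)^+)$.

Next, $(\log O)^+\le\imath_k+Oe^{-\imath_k}$. Since likelihood ratios have mean at most $1$, we have $\E[O|S]\le e^{U_0}\le e^{\imath_k}$. Using \eqref{eq:timeout}, \eqref{eq:adm}, and the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{eq:after}
\E[(\eta-\tout)^+]\le K\big(\E[(1+L+\imath_k)\ind\{\eta>\tout\}]+1\big)\le K .
\end{equation}
Adding \eqref{eq:before} and \eqref{eq:after} and selecting a codebook that is no worse than the average proves the lemma.\hfill$\square$

\subsection{The lower bound in \eqref{eq:main}}
Take $m$ and $\delta_k$ from \eqref{eq:param}, and let $L=L_k(R)-\delta_k$. If $L<2\log m$, the lower bound is trivial since $\epsilon^*(k,R)\le1$. Otherwise $(L,m)$ is admissible for large $k$. By \eqref{eq:slope} and $\Lambda_k(L_k(R)-1)\le k/R$,
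\[
\Lambda_k(L_+)\le\frac kR-\frac{\delta_k-1-4\log m}{C_1}.
\]
The right side is positive for large $k$. If $K'$ is large enough, Lemma~\ref{lem:ach} gives a code with $\E[\eta]\le k/R$ and error probability at most $e^{-L}$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:closed} and \ref{thm:critical} and of Remark~\ref{rem:example}}\label{app:eval}
We may assume $f>0$. Indeed, if $f=0$, the earlier arrival times $\min\{t_n,\lceil n/f'\rceil\}$ have rate $f'$ and can only decrease $\epsilon^*(k,R)$. Both theorems for $f=0$ follow by taking $f'$ arbitrarily small. Thus $t_k=O(k)$, and Theorem~\ref{thm:main} applies.

Put $\Delta_k(L)\triangleq T_k(L)-L/C_1-\imath_k/C$. It is non-decreasing in $L$. By \eqref{eq:Tlb} and \eqref{eq:Tub},
\begin{equation}\label{eq:D0}
-O(1)\le\Delta_k(L)\le t_k,\qquad\Lambda_k(L)=\frac L{C_1}+\frac{kH}C+\E[\Delta_k(L)]+o(k),
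\end{equation}
where the $o(k)$ term does not depend on $L$. We need two more bounds.

First, if $t<t_k$ and $n=N_k(t)$, then $t<t_{n+1}$ and $\phi(U_t)\le(\imath_k-\imath_n)/C$. Both $t_n$ and $\imath_n$ are non-decreasing. So for a fixed integer $d\le k$ and $n_i=\lfloor ik/d\rfloor$,
\begin{equation}\label{eq:Dub}
\sup_L\Delta_k(L)\le\max_{0\le i<d}\Big\{t_{n_{i+1}}-\frac{\imath_{n_i}}C\Big\}.
\end{equation}
Second, suppose that $1\le n\le k$ and $\imath_k-\imath_n\ge1$. At $t=t_n-1$ we have $A_t\le\imath_n$, so $U_t>\imath_k-\imath_n-1\ge0$. Hence
\begin{equation}\label{eq:Dlb}
\imath_k-\imath_n\ge1\quad\Longrightarrow\quad\Delta_k(0)\ge t_n-1-\frac{\imath_n+1}C .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:closed}}
Divided by $k$, the right side of \eqref{eq:Dub} converges in probability to a limit that is at most $(1/f-h/C)^++1/(df)$. For fixed $x\in(0,1)$ and $n=\lceil xk\rceil$, the hypothesis of \eqref{eq:Dlb} holds with probability tending to $1$, because $h>0$. Together with \eqref{eq:D0}, this gives
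\[
\Delta_k(0)\ge xk(1/f-h/C)^+-o_P(k).
\]
Letting $d\to\infty$ and $x\to1$, we see that $\Delta_k(0)/k$ and $\sup_L\Delta_k(L)/k$ both converge in probability to $(1/f-h/C)^+$. By bounded convergence,
\begin{equation}\label{eq:Lamlim}
\Lambda_k(L)=L/C_1+k/R^*+o(k)\quad\text{uniformly in }L\ge0 .
\end{equation}
Theorem~\ref{thm:main} now gives \eqref{eq:closed}.

\subsection{Proof of Theorem~\ref{thm:critical}}
Suppose that $f\ge C/\uH$. Since $\imath_{n_i}\ge n_i\uH-o_P(k)$, the right side of \eqref{eq:Dub} is at most $k/(df)+o_P(k)$. By \eqref{eq:D0} and bounded convergence, \eqref{eq:Lamlim} holds with $R^*=C/H$, and \eqref{eq:GK} follows.

Suppose that $f<C/\uH$, and choose $a$ with $\uH<a<C/f$. By the definition of $\uH$, there is $p>0$ such that $\P[\imath_n<an]\ge p$ for infinitely many $n$. For these $n$, take $k=dn$, where the integer $d$ satisfies $d\uH>a+1$. Then $\P[\imath_k\ge(a+1)n]\to1$. So with probability at least $p-o(1)$, \eqref{eq:Dlb} gives
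\[
\Delta_k(0)\ge n(1/f-a/C)-o(n).
\]
By \eqref{eq:D0}, there is $\delta>0$ such that $\Lambda_k(L)\ge L/C_1+k(H/C+\delta)$ for all $L$ and infinitely many $k$. Theorem~\ref{thm:main} gives $\underline E(R)\le C_1(1-R(H/C+\delta))^+$, which proves the claim.

\subsection{Proof of Remark~\ref{rem:example}}
Let $L=xk$ with $x>0$. On the constant realization, with $n=N_k(t)<k$,
\[
U_t=\log\frac{2^{-n}-2^{-k}}{1+2^{-k}}=-n\log2+O(1).
\]
Since $1/f>(\log2)/C_1$, the maximum in \eqref{eq:T} is attained, up to $o(k)$, at the last time allowed. On the i.i.d.\ component, the proof of Theorem~\ref{thm:closed} gives $T_k(xk)/k\to x/C_1+1/f$ in probability. Hence
\[
\frac{\Lambda_k(xk)}k\to\frac x{C_1}+\frac1{2f}+\frac12\min\Big\{1,\frac x{\log2}\Big\}\Big(\frac1f-\frac{\log2}{C_1}\Big).
\]
The limit is the minimum of two increasing linear functions of $x$. Equating it to $1/R$ and solving for $Rx$ gives \eqref{eq:example}.

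For the second source, $U_t=-\infty$ for $t\ge1$ on the constant realization, so $\Delta_k(L)=O(1)$ there. On the i.i.d.\ component, \eqref{eq:Dub} gives $\sup_L\Delta_k(L)=o_P(k)$ if $f\ge C/\log2$. Then \eqref{eq:D0} and Theorem~\ref{thm:main} give \eqref{eq:GK}.

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}
Let $L=L(k)$ be any sequence with $L/k$ bounded away from $0$ and $\infty$, and take $m=k^3$. The pair $(L,m)$ is admissible for large $k$. Put $v^*\triangleq V_S+V/f$. We show that the infimum of $\E[\eta]$ at error probability $e^{-L}$ is
\begin{equation}\label{eq:ell}
k\max\Big\{\frac HC,\frac1f\Big\}+\frac L{C_1}+
\begin{cases}O(\log k),&f\ne C/H,\\ \frac1C\sqrt{2v^*k/\pi}+o(\sqrt k),&f=C/H .\end{cases}
\end{equation}
This implies \eqref{eq:second}: take $L$ equal to the explicit terms of \eqref{eq:second}, shifted in either direction by a large multiple of $\log k$ in the first case and by a small multiple of $\sqrt k$ in the second.

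For any code, define
\[
Q\triangleq\max_{0\le r\le t_k}(I_r-A_r),\qquad M_r\triangleq(I_r-Cr)-(A_r-HN_k(r)).
\]
Since $N_k(r)=fr+O(1)$ for $r\le t_k$,
\begin{equation}\label{eq:drift}
I_r-A_r=M_r+(C-fH)r+O(1).
\end{equation}
The process $M_r$ is a martingale with bounded increments in the filtration $\sigma(\omega,S_{[r]},Y^r)$. We write $\tilde Q$ and $\tilde M_r$ for these quantities in the auxiliary run of Appendix~\ref{app:ach}, in which we choose $P_X^*$ to attain $V$.

Let $p=\max_sP_{S_1}(s)<1$. Before time $t_k$, the symbol $S_k$ is independent of the outputs. So at times $t<t_k$, the log-odds against any sequence are at least $u_0\triangleq\log\frac{1-p}p$.

\subsection{A lower bound in terms of $Q$}
We use the notation of Appendix~\ref{app:conv}. For large $k$, we have $u_0>-L_-$, so $\eta\ge t_k$ on $\mathcal E$. Let
\[
b\triangleq\eta\wedge\inf\{t\ge t_k\colon\lambda_t^0\le0\}.
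\]
On $\mathcal E$, we have $b\ge t_k$ and $\min\{0,u_0\}-B\le\lambda_b^0\le0$. By \eqref{eq:F1}, the implication \eqref{eq:G2} applies at time $b$ for every $r\le t_k$. Hence, on $\mathcal E$,
\[
I_b\ge\imath_k+Q-3\log m,\qquad\lambda^0_b-\lambda^0_\eta\ge L-O(\log k).
\]
We have $0\le\imath_k+Q\le O(k)$ surely. So \eqref{eq:OS} and \eqref{eq:PE} give
\begin{equation}\label{eq:Qlb}
\E[\eta]\ge\E[b]+\frac L{C_1}-O(\log k),\qquad\E[b]\ge\frac{kH+\E[Q]}C-O(\log k).
\end{equation}

\subsection{An upper bound in terms of $\tilde Q$}
We use the notation of Appendix~\ref{app:ach}. For large $k$, we have $e^{u_0}>1/m$, so $\tau\ge t_k$ and the sum in \eqref{eq:Oconf} is empty. Let
\[
\tau'\triangleq\min\{t\ge t_k\colon\tilde I_t\ge\imath_k+\tilde Q+4\log m\},\qquad\nu\triangleq\min\{u\ge0\colon J_{\tau+u}-J_\tau\ge L\},
\]
with $\nu=0$ if $\tau=\infty$. The level that defines $\tau'$ is determined at time $t_k$ and exceeds $\tilde I_{t_k}$, so the overshoot is bounded. Wald's identity gives
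\[
C\,\E[\tau']\le kH+\E[\tilde Q]+O(\log k),\qquad C_1\E[\nu]\le L+B .
\]
Since $w_r\le e^{\imath_k-A_r}$, every term of $\overline O_{\tau'}$ is at most $m^{-4}$. By \eqref{eq:tau} and \eqref{eq:Oconf}, $\eta\wedge\tout\le\tau'+\nu$ on $\mathcal E'$. Using \eqref{eq:PE'} and \eqref{eq:after}, we obtain a deterministic code with
\begin{equation}\label{eq:Qub}
\E[\eta]\le\frac{kH+\E[\tilde Q]}C+\frac L{C_1}+O(\log k).
\end{equation}

\subsection{The case $f\ne C/H$}
Taking $r=0$ and $r=t_k$ shows that $\E[Q]\ge(Ct_k-kH)^+$ for every code. If $C<fH$, then \eqref{eq:drift} and \eqref{eq:exp} give $\E[\tilde Q]=O(1)$. If $C>fH$, we apply \eqref{eq:exp} to the reversed walk $\tilde M_{t_k-u}-\tilde M_{t_k}$, $0\le u\le t_k$. This walk is a martingale because $\tilde M$ has independent increments. We obtain
\[
\E[\tilde Q]=\E[\tilde I_{t_k}-\imath_k]+O(1)=Ct_k-kH+O(1).
\]
In both cases \eqref{eq:Qlb} and \eqref{eq:Qub} give \eqref{eq:ell}.

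\subsection{The case $f=C/H$}
Now $Q=\max_{r\le t_k}M_r+O(1)$. Split each step of $M$ in two, first the arrival of the new symbols and then the channel use. This changes the maximum by $O(1)$. It gives a martingale with $2t_k$ bounded increments whose conditional variances sum to
\[
\Sigma_k\triangleq kV_S+\sum_{t=1}^{t_k}v(X_t).
\]
Extend this martingale by independent equiprobable $\pm1$ steps.

We use the following case of the martingale invariance principle \cite[Theorem 3.2]{Helland}. Consider a sequence, indexed by $k$, of martingales that start at $0$, have uniformly bounded increments, and have infinite total conditional variance. Evaluate the $k$-th martingale at the last step at which its accumulated conditional variance is at most $uk$, and divide by $\sqrt k$. As a process in $u\ge0$, the result converges weakly to standard Brownian motion.

Steps of zero conditional variance do not move the martingale, so this time change skips none of its values. The normalized maxima are uniformly integrable by Doob's $L^2$ inequality. The maximum of Brownian motion on $[0,u]$ has mean $\sqrt{2u/\pi}$. Therefore
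\begin{align}
\Sigma_k\ge kv^*-o_P(k)&\quad\Longrightarrow\quad\E[Q]\ge\sqrt{2v^*k/\pi}-o(\sqrt k),\label{eq:clt1}\\
\Sigma_k\le kv^*+o_P(k)&\quad\Longrightarrow\quad\E[Q]\le\sqrt{2v^*k/\pi}+o(\sqrt k).\label{eq:clt2}
\end{align}
For the auxiliary run, the hypothesis of \eqref{eq:clt2} holds by the law of large numbers. With \eqref{eq:Qub}, this proves achievability in \eqref{eq:ell}.

For the converse, it suffices to consider codes with $\E[\eta]\le t_k+L/C_1+O(\sqrt k)$, and to verify the hypothesis of \eqref{eq:clt1} for them. Write $n=t_k$. By \eqref{eq:Qlb}, $\E[b]\le n+O(\sqrt k)$. Since $b\ge n$ on $\mathcal E$, \eqref{eq:PE} gives $\E[(b-n)^+]=O(\sqrt k)$. On $\mathcal E$, we have $\lambda^0_n\le\lambda_b^0+B(b-n)\le B(b-n)$. It follows that $\log\rho_n^0=o_P(k)$.

Let $\hat P$ be the empirical distribution of $X^n$. For each of the at most $(n+1)^{|\mathcal X|}$ possible values $P'$ of $\hat P$, Markov's inequality gives
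\[
\P\Big[\prod_{t\le n}(P'W)(Y_t)>e^{\sqrt n}P(Y^n|\omega)\Big]\le e^{-\sqrt n},
\]
where $P'W$ is the output distribution induced by $P'$. By Bayes' rule, $\rho_n^0=e^{-\imath_k}\prod_{t\le n}W(Y_t|X_t)/P(Y^n|\omega)$. So with probability tending to $1$,
\begin{equation}\label{eq:type}
\sum_{t=1}^n\log\frac{W(Y_t|X_t)}{(\hat PW)(Y_t)}\ge\imath_k+\log\rho_n^0-\sqrt n=nC-o_P(k).
\end{equation}
For each $(x,y)$, the sum $\sum_{t\le n}\ind\{X_t=x\}(\ind\{Y_t=y\}-W(y|x))$ has bounded martingale increments and is therefore $o_P(k)$. The logarithms in \eqref{eq:type} are bounded by $B$ in absolute value, so the left side of \eqref{eq:type} equals $nI(\hat P,W)+o_P(k)$.

Thus $I(\hat P,W)\to C$ in probability. By compactness, the distance from $\hat P$ to the set of capacity-achieving distributions tends to $0$ in probability. Hence $\sum_{t\le n}v(X_t)\ge nV-o_P(k)$, which is the hypothesis of \eqref{eq:clt1}. Together with \eqref{eq:Qlb}, this completes the proof.

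\section{Proof of Theorem~\ref{thm:zero}}\label{app:zero}
We show that Lemmas~\ref{lem:conv} and \ref{lem:ach} hold for a degenerate DMC under the conventions of Section~\ref{sec:zero}, including at $L=\infty$, that is, $\epsilon=0$.

For Lemma~\ref{lem:conv}, delete the third term on the left of \eqref{eq:path}. What remains of the proof uses only \eqref{eq:F1}--\eqref{eq:G2} and the first inequality in \eqref{eq:OS}. None of these requires positive transition probabilities. If $\epsilon=0$, then $\rho_\eta^0=1$ almost surely, so \eqref{eq:PE} and \eqref{eq:G1} still hold.

For Lemma~\ref{lem:ach}, choose $\xA,\xN,y^*$ with $W(y^*|\xA)>0=W(y^*|\xN)$. We change the fallback as follows. The encoder describes $S$ by a binary prefix code whose codeword has length at most $1+\imath_k/\log2$. It sends a $0$ by repeating the pair $(\xA,\xN)$, and a $1$ by repeating $(\xN,\xA)$, until $y^*$ is received. The position of $y^*$ in the pair identifies the bit. This fallback makes no errors, and its mean duration given $S$ and the past is at most $K(1+\imath_k)$.

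Delete $J_t$ from the definitions of $\mathcal E'$ and $\Gamma_t$. The bound $\tau\le t'\le t$ in the proof of \eqref{eq:claim} is unchanged. So if $\mathcal E'$ holds and $t^*\le\tout$, then $\tau\le t^*$ and $\hat s=S$. Also $t^*>T\ge r$ for all $r\in\mathcal R$, so $U_u\le-L$ for all $u\ge t^*$.

Let $u$ be the first time after $t^*$ with $Y'_u=y^*$. Since $t^*$ is independent of the sequence $Y'$, the wait $u-t^*$ is geometric with mean $1/W(y^*|\xA)$. If $\mathcal E'$ holds and $u\le\tout$, the output $y^*$ rules out every sequence whose prefix at time $u$ is wrong. Then $O_u(S)=e^{U_u}\le\epsilon$, so $\eta\le u$. Since $\E[u-t^*]\le K$ and $\P[u-t^*>m]\le K/m$, the bounds \eqref{eq:before} and \eqref{eq:timeout} hold with larger constants. Finally,
\[
\E[(\eta-\tout)^+]\le K\,\E[(1+\imath_k)\ind\{\eta>\tout\}]\le K
\]
by the Cauchy--Schwarz inequality. This proves Lemma~\ref{lem:ach} for degenerate DMCs.

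Taking $L=\infty$ and $m=\lceil3m_k\rceil$ in the two lemmas gives \eqref{eq:zero}. The derivation of \eqref{eq:Lamlim} applies without change. For both classes of sources in the theorem, it gives $\Lambda_k(L)=k/R^*+o(k)$ uniformly in $L\in[0,\infty]$. Hence deterministic zero-error codes exist for $R<R^*$ and large $k$. For $R>R^*$, Lemma~\ref{lem:conv} with $L=2\log m$ gives $\epsilon^*(k,R)\ge m^{-2}$ for large $k$, so $E(R)=0$.

\end{document}
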